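# Geometric tail asymptotics of the stationary queue length in the MAP/G/1 processor-sharing queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the stationary queue length in a processor-sharing queue with Markovian arrivals and general service times. The phase of this model contains all residual service times, so the phase space is infinite and the transitions depend on the level. If the service time has a moment of order greater than one, the queue length is light-tailed, and its decay rate is the threshold of a scalar nonlinear Volterra equation. In general this rate differs from the root that governs Markov chains of M/G/1 type. For service densities satisfying a Cramér condition and aperiodic arrivals, we prove that the stationary probability vectors are asymptotically geometric, with an explicit prefactor.

## 1 Introduction

We study a single-server queue under processor sharing (PS): when $k$ customers are present, each is served at rate $1/k$. Customers come from a Markovian arrival process (MAP) with finite phase set $\mathbb M$. Its rate matrices are $D_0$ for transitions without an arrival and $D_1$ for transitions with one. The service times are independent copies of a random variable $X>0$ and are independent of the MAP.

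For $u>0$, let $\Lambda(u)$ be the eigenvalue of largest real part of
$$D(u)=D_0+uD_1 .$$
The arrival rate is $\lambda=\Lambda'(1)$. The following assumption is always in force.

**Assumption 1.1.** (a) $D(1)$ is an irreducible generator and $D_1\ne O$. (b) $\rho=\lambda\mathrm EX<1$. (c) $\mathrm EX^{p}<\infty$ for some $p>1$.

Let $Q$ and $J$ be the stationary queue length and arrival phase. We define the row vectors
$$\boldsymbol x(k)=(\Pr[Q=k,J=j])_{j\in\mathbb M},\qquad \overline{\boldsymbol x}(k)=\sum_{l>k}\boldsymbol x(l).$$
The vector $\boldsymbol x(0)$ is the same for all work-conserving disciplines, so it is known from the classical MAP/G/1 theory.

Under first-come first-served service, the queue length at departures is a Markov chain of M/G/1 type. In the typical case its tail decays like $\theta^{-k}$, where $\theta>1$ and $\gamma>0$ solve
$$\theta=\mathrm Ee^{\gamma X},\qquad \gamma=\Lambda(\theta). \tag{1.1}$$
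Results of this kind are due to Abate et al. [1], Falkenberg [4] and Takine [17]. Kimura et al. [10] unified them by locating dominant poles, and added the cases in which the boundary dominates. They left infinite phase spaces aside as a challenging problem.

Miyazawa and Zhao [15] treat countably many phases, and Kobayashi and Miyazawa [11] treat two-dimensional reflecting random walks. These studies need transitions that do not depend on the level away from the boundary. The PS queue does not have this property.

Two special PS queues are understood. With Poisson arrivals, $\Pr[Q=k]=(1-\rho)\rho^k$ for every service law [9]. With exponential service, the queue length has the same law as under first-come first-served. For general arrivals and service there are heavy-traffic limits [6, 7], growth rates in overload [8] and logarithmic asymptotics of sojourn times [13]. Sojourn times in the MAP/M/1 case are computed in [14]. To our knowledge, even the decay rate of the stationary queue length has not been determined when the arrivals are not Poisson and the service is not exponential.

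This paper determines that rate and then the exact asymptotics. For the latter we need a second assumption.

**Assumption 1.2.**

(a) Equation (1.1) has a solution with $\gamma>0$, and $X$ has a density $b(x)\le Ce^{-\gamma'x}$ for some $\gamma'>\gamma$.

(b) The numbers of arrivals along the closed paths of the MAP have greatest common divisor one.

Part (a) holds for every phase-type service law. Part (b) holds for Markov-modulated Poisson processes and for phase-type renewal processes.

We construct a number $\zeta\in(1,\infty)$ from $\Lambda$ and the law of $X$. Theorem 3.1 shows that $\Pr[Q=k]=\zeta^{-k+o(k)}$ under Assumption 1.1 alone, which allows heavy-tailed service times. Theorem 3.2 shows that under Assumption 1.2 the vector $\zeta^k\boldsymbol x(k)$ has an explicit positive limit. The root $\theta$ appears only in the prefactor.

We use the time change by attained service, which turns the M/G/1 PS queue into a branching process [5, 18]. The branching property fails for a MAP, because all customers share one arrival phase. We replace it by a martingale with a time-dependent exponential tilt. Our local limit estimate follows the scale-by-scale Fourier method used for Galton–Watson processes [3].

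Section 2 introduces the time change, the Volterra equation and the martingale. Section 3 gives the main results. The proofs of four lemmas are in the appendix.

## 2 Preliminaries

The letters $c,C,\nu,\delta$ denote positive constants whose values may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. Further, $\boldsymbol e$ is a column vector of ones, $\iota=\sqrt{-1}$, and $x\wedge y=\min(x,y)$.

### 2.1 Some known results

The eigenvalue $\Lambda(u)$ is simple, and it has positive left and right eigenvectors $\boldsymbol\mu(u)$ and $\boldsymbol v(u)$. All three are analytic near the positive axis. We normalize the eigenvectors by
$$\boldsymbol v(1)=\boldsymbol e,\qquad \boldsymbol\mu(u)\boldsymbol v(u)=1,\qquad \boldsymbol\mu(u)\boldsymbol v'(u)=0. \tag{2.1}$$
This is the normalization of adiabatic perturbation theory. It is obtained from any smooth choice by multiplying $\boldsymbol v$ by $\exp(-\int_1^u\boldsymbol\mu\boldsymbol v')$.

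We have $\Lambda(1)=0$ and $\Lambda'>0$, and $y\mapsto\Lambda(e^y)$ is convex [12]. In particular, $\Lambda(u)\to\infty$ as $u\to\infty$.

The second derivative of $\Lambda(e^y)$ is strictly positive. Indeed, it is the asymptotic variance of the counting process $N$ of a tilted MAP [2, Chapter XI]. If it vanished, a martingale of the form $N(t)-ct+g(J(t))$ with $c>0$ would be constant. This is impossible, since $N$ and $J$ move only by jumps.

During a busy period, define the *virtual time* by $r=\int dt/Q(t)$. Let $Y_r$ and $J_r$ be the queue length and the phase at virtual time $r$, both frozen when the queue empties. A state is $\omega=(j;x_1,\dots,x_y)$, where the $x_i$ are the residual service times. In virtual time, each residual decreases at unit rate and the MAP runs at speed $Y_r$. The law of this process started from $\omega$ is denoted by $P_\omega$.

Let $\mathbf P$ be the finite measure under which the process starts with one fresh customer and with phase weights $\boldsymbol x(0)D_1$. These weights are the rates at which busy periods begin. Since $dt=Y_r\,dr$, the cycle formula gives
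$$[\boldsymbol x(k)]_j=k\int_0^\infty\mathbf P(Y_s=k,J_s=j)\,ds\quad(k\ge1),\qquad \int_0^\infty\mathbf EY_s\,ds=\rho. \tag{2.2}$$
By balance at level zero, the phase at the end of the busy period has $\mathbf P$-distribution $-\boldsymbol x(0)D_0$.

### 2.2 A nonlinear Volterra equation

For $z\ge1$, consider the following equation for a function $a(s)$, $s\ge0$:
$$a(s)=\Lambda(u(s)),\qquad u(s)=\mathrm Ee^{I(s,X)},\qquad I(s,x)=\int_{(s-x)^+}^{s}a(y)\,dy+1_{\{x>s\}}\log z. \tag{2.3}$$
Put $A(s)=\int_0^sa$. The right-hand side is locally Lipschitz in $A$ for the supremum norm. Hence there is a unique solution on a maximal interval $[0,s(z))$, and $A$ tends to infinity if $s(z)<\infty$. On compact subintervals the solution depends smoothly on $z$. Note that $u(0)=z$.

**Definition 2.1.** $\zeta=\sup\{z\ge1:\ s(z)=\infty\text{ and }A(\infty)<\infty\}$.

**Proposition 2.1.**

(a) *The functions $a$, $\log u$ and $I$ are nondecreasing and convex in $\log z$, and they vanish at $z=1$. Both $I$ and $\eta=\partial I/\partial\log z$ are nondecreasing in $x$.*

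(b) *The function $ue^{-A}$ is nonincreasing in $s$, and $\int_0^SI(s,x)\,ds\le x(A(S)+\log z)$.*

(c) *$\zeta>1$.*

*Proof.* The Picard iterates started from $a=0$ increase to the solution. Each is nondecreasing and convex in $\log z$, by Hölder's inequality and the convexity of $\Lambda(e^y)$. This gives (a).

For (b), write $u(s)e^{-A(s)}=\mathrm E\,y(s-X)$, where $y=z$ on $(-\infty,0)$ and $y=e^{-A}$ on $[0,s(z))$. The function $y$ is nonincreasing. The integral bound follows from Fubini's theorem.

For (c), choose $\varepsilon>0$ and $\rho_1<1$ such that $a(s)\le\rho_1\mathrm EI(s,X)/\mathrm EX$ whenever $A(s)+\log z\le\varepsilon$. As long as the latter inequality holds, (b) gives $A(s)+\log z\le(\log z)/(1-\rho_1)$. For $z$ near one it therefore holds forever. ∎

### 2.3 A martingale

Fix $z$ and a horizon $s<s(z)$. Let $\beta_r$ be the process with $\beta_0=0$ that compensates the time dependence of the eigenvector, so that
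$$H_r=v_{J_r}(u(s-r))\,e^{\beta_r}$$
changes only when $J$ jumps. If $u$ is absolutely continuous, then
$$\beta_r=\int_0^r u'(s-y)\,\frac{v'_{J_y}}{v_{J_y}}(u(s-y))\,dy. \tag{2.4}$$
In general, $|\beta_r|$ is bounded in terms of the supremum and the total variation of $u$ on $[0,s]$. These are finite by Proposition 2.1(b), and they are bounded in $s$ if $A(\infty)<\infty$.

**Proposition 2.2.** *Under $P_\omega$, the process*
$$M_r=H_r\exp\sum_{i\le Y_r}I(s-r,x_i(r)),\qquad 0\le r\le s,$$
*is a martingale, and $M_s=z^{Y_s}v_{J_s}(z)e^{\beta_s}$.*

*Proof.* Put $\sigma=s-r$. Between jumps, $\sigma-x_i$ is constant, so each term $I(\sigma,x_i)$ decreases at rate $a(\sigma)$. A departure does not change $M$, because $I(\sigma,0)=0$. An arrival multiplies the exponential factor by $e^{I(\sigma,X)}$, whose mean is $u(\sigma)$. The drift of $M$ is therefore proportional to
$$Y_r\big[(D(u(\sigma))-a(\sigma))\,\boldsymbol v(u(\sigma))\big]_{J_r}=0 .$$

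The local martingale $M/M_0$ is the likelihood ratio of the following dynamics, in which $u=u(\sigma)$ and $\boldsymbol v=\boldsymbol v(u)$.

- Transitions $j\to j'\neq j$ without an arrival have rate $Y_r[D_0]_{jj'}v_{j'}/v_j$.
- Transitions $j\to j'$ with an arrival have rate $Y_ru[D_1]_{jj'}v_{j'}/v_j$.
- The service law of the arrival is weighted by $e^{I(\sigma,x)}/u$.

These rates are at most $CY_r$. The dynamics do not explode, so $M$ is a martingale. ∎

In particular,
$$E_\omega z^{Y_s}\asymp\exp\sum_iI(s,x_i). \tag{2.5}$$
For fixed $s$, the constants are independent of $\omega$ and locally uniform in $z$.

## 3 Main Results

### 3.1 Case of general service times

**Lemma 3.1.** *If $z>\zeta$, then $\sup_{s<s(z)}I(s,x_0)=\infty$ for every $x_0>0$.*

*Proof.* See Appendix A.1. ∎

**Theorem 3.1.** *Under Assumption 1.1, we have $1<\zeta<\infty$ and*
$$\lim_{k\to\infty}\frac1k\log\Pr[Q=k]=\lim_{k\to\infty}\frac1k\log\Pr[Q>k]=-\log\zeta .$$

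*Proof. Upper bound.* Let $1<z<\zeta$. Then $u$ and $\beta$ are bounded uniformly in the horizon, and $\int_0^\infty(u-1)\le CA(\infty)<\infty$.

The drift of $H_r$ is $Y_re^{\beta_r}[D(1)\boldsymbol v(u)]_{J_r}$ with $u=u(s-r)$, and
$$D(1)\boldsymbol v(u)=\Lambda(u)\boldsymbol v(u)-(u-1)D_1\boldsymbol v(u)=O(u-1).$$
Also, $M_s-H_s\ge c(z^{Y_s}-1)$ and $\mathbf E(M_0-H_0)\le C(u(s)-1)$. Hence
$$\mathbf E(z^{Y_s}-1)\le C(u(s)-1)+C\int_0^s(u(s-r)-1)\,\mathbf EY_r\,dr .$$
Integrating over $s$ and using (2.2), we get
$$\sum_{k\ge1}k^{-1}(z^k-1)\Pr[Q=k]<\infty. \tag{3.1}$$

*A crude lower bound.* A busy period that reaches level $k$ contains an arrival that finds $k-1$ customers. Thus
$$\mathbf P(\sup_rY_r\ge k)\le\boldsymbol x(k-1)D_1\boldsymbol e\le C\Pr[Q=k-1]. \tag{3.2}$$

Choose $x_0$ with $\Pr[X>2x_0]>0$. Let $E_n$ be the event that the first $2n$ customers have sizes above $2x_0$ and arrive at real-time spacings of at most $x_0/2$. Then $\mathbf P(E_n)\ge cp_0^{\,n}$ for some $p_0>0$.

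On $E_n$, the busy period includes the $2n$th arrival, and by then at most $nx_0$ units of work have been done. So at least $n$ residuals exceed $x_0$ at that moment. With (3.1) and (3.2), this shows that $\zeta<\infty$.

*The sharp lower bound.* Fix $z>\zeta$, $N>1$ and $\varepsilon\in(0,1)$. By Lemma 3.1 there is an $s<s(z)$ with $I(s,x_0)\ge N\log z$. By convexity, $\eta(s,x)\ge N$ for $x\ge x_0$.

Put $n=\lceil2k/N\rceil$ and keep $s$ fixed. Stop the busy period when $L=\sum_i\eta(s,x_i)$ first reaches $(1+\varepsilon)k$. On $E_n$ this happens by the $2n$th arrival. The state $\omega$ at that time has $O(k)$ customers and satisfies $L=(1+\varepsilon)k+O(1)$.

Apply (2.5) at $z$ and at $ze^w$. For small real $w$, Taylor's formula gives
$$\frac{E_\omega[z^{Y_s}e^{w(Y_s-L)}]}{E_\omega z^{Y_s}}\le Ce^{Cw^2k},$$
where $C$ does not depend on $k$. By Chernoff's inequality, the event $\{|Y_s-L|\le\varepsilon k\}$ carries at least half of $E_\omega z^{Y_s}\ge1$ when $k$ is large. Therefore
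$$P_\omega(Y_s\ge k)\ge\tfrac12z^{-L-\varepsilon k}.$$
The strong Markov property and (3.2) now yield
$$\liminf_{k\to\infty}k^{-1}\log\Pr[Q=k]\ge\frac2N\log p_0-(1+2\varepsilon)\log z .$$
Let $N\to\infty$, $\varepsilon\downarrow0$ and $z\downarrow\zeta$. Together with (3.1) this gives the first limit, and the second follows by summation. ∎

### 3.2 Case of light-tailed service times

In this subsection Assumption 1.2 holds, and $a,u,I,\beta,\eta$ refer to $z=\zeta$.

The function $f(y)=\Lambda(\mathrm Ee^{yX})$ is convex on $[0,\gamma')$, with $f(0)=0$, $f'(0)=\rho<1$ and $f(\gamma)=\gamma$. Hence $f'(\gamma)>1$. It follows that there is a unique $\kappa>0$ such that
$$\kappa=\Lambda'(\theta)\,\mathrm E\big[e^{\gamma X}(1-e^{-\kappa X})\big]. \tag{3.3}$$
This is the growth-rate equation of [8] for the overloaded queue obtained by tilting with $\gamma$.

**Lemma 3.2.** *At $z=\zeta$, the solution of (2.3) is global, $u$ is Lipschitz, and*
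$$|a(s)-\gamma|+|u(s)-\theta|+|u'(s)|\le Ce^{-\nu s}\quad\text{for almost every }s.$$

*Proof.* See Appendix A.2. ∎

A subscript $w$ refers to the solution of (2.3) with $\log z=\log\zeta+w$, where $w$ may be complex.

**Lemma 3.3.**

(a) *For $|w|\le\delta e^{-\kappa s}$, this solution exists on $[0,s]$, is analytic in $w$, and satisfies*
$$|a_w(s)-a(s)|+|u_w(s)-u(s)|+|u_w'(s)-u'(s)|\le C|w|e^{\kappa s}.$$

(b) *Let $h=\partial_wa_w|_{w=0}$ and $h_2=\partial_w^2a_w|_{w=0}$. There is an $h_\infty>0$ such that*
$$h(s)\asymp e^{\kappa s},\quad h(s)=h_\infty e^{\kappa s}(1+O(e^{-\nu s})),\quad h_2(s)\asymp e^{2\kappa s},\quad |h_2'(s)|\le Ce^{2\kappa s}.$$

*Proof.* See Appendix A.3. ∎

Let $\widetilde P^s_\omega$ be the law with density $M_s/M_0$ with respect to $P_\omega$. Write $G(s,\omega)=M_0$. Then
$$\zeta^kP_\omega(Y_s=k,J_s=j)=\frac{G(s,\omega)}{v_j(\zeta)}\,\widetilde E^s_\omega\big[e^{-\beta_s};Y_s=k,J_s=j\big]. \tag{3.4}$$
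By Lemma 3.2, $\beta$ is bounded uniformly in $s$.

We measure the size of a state by
$$m(\omega)=\sum_i(1-e^{-\kappa x_i}).$$
For a small fixed $\varepsilon>0$, put
$$n=k^\varepsilon,\qquad s_k=\frac1\kappa\log\frac{\kappa k}{h_\infty n},\qquad \mathcal W_k=[s_k-n^{-1/3},\,s_k+n^{-1/3}].$$
Finitely many expressions of the form $n^Ce^{-cs_k}$ occur below, with $c$ and $C$ independent of $\varepsilon$. We take $\varepsilon$ so small that they all tend to zero.

**Lemma 3.4.**

(a) *Uniformly over the states with $n\le m(\omega)\le n+1$,*
$$k\int_{\mathcal W_k}\widetilde E^s_\omega\big[e^{-\beta_s};Y_s=k,J_s=j\big]ds\longrightarrow\frac{\mu_j(\zeta)v_j(\zeta)}{\kappa}.$$

(b) *For the same states, $\widetilde P^s_\omega(Y_s=k)\le Ce^{-cn^{1/3}}$ if $s\ge1$ and $s\notin\mathcal W_k$.*

(c) *$\widetilde P^s_\omega(Y_s=k)\le Ce^{-ck}$ if $s=1$ and $m(\omega)<n$, and also if $s\le1$ and $\omega$ has one customer.*

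*Proof.* See Appendix A.4. ∎

**Theorem 3.2.** *Suppose that Assumptions 1.1 and 1.2 hold. With the normalization (2.1),*
$$\lim_{k\to\infty}\zeta^k\boldsymbol x(k)=\frac\gamma\kappa\,\big[\boldsymbol x(0)\boldsymbol v(\theta)\big]\,\boldsymbol\mu(\zeta)>\boldsymbol 0 .$$
*Consequently, $\zeta^k\overline{\boldsymbol x}(k)$ converges to the same vector divided by $\zeta-1$.*

*Proof.* Let $R$ be the first virtual time at which $m\ge n$, with $R=\infty$ if the busy period ends first. The jumps of $m$ are smaller than one, so $n\le m(\omega_R)\le n+1$.

*Step 1: negligible horizons.* During a busy period, virtual time does not exceed real time. The length of a busy period has an exponential tail, because $f(y)<y$ on $(0,\gamma)$. Hence $\mathbf P(Y_s\ge1)\le Ce^{-cs}$. If $C_0$ is large, the horizons $s>C_0k$ in (2.2) contribute $o(1)$ to $\zeta^k\boldsymbol x(k)$.

For $s\le C_0k$, use the measure $\widetilde{\mathbf P}^s=M_s\mathbf P$, whose total mass $\mathbf EM_0$ is bounded in $s$. On $\{Y_s=k\}$ we have $\zeta^k\mathbf P\le C\widetilde{\mathbf P}^s$.

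If $R>s-1$, apply Lemma 3.4(c) at time $(s-1)^+$. If $R\le s-1$ and $s-R\notin\mathcal W_k$, apply Lemma 3.4(b) at time $R$. Together these two cases contribute $O(k^2e^{-cn^{1/3}})$. Therefore
$$\zeta^k[\boldsymbol x(k)]_j=k\,\mathbf E\Big[\int_{\mathcal W_k}\zeta^kP_{\omega_R}(Y_s=k,J_s=j)\,ds;\ R<\infty\Big]+o(1). \tag{3.5}$$

*Step 2: the initial part of the busy period.* Let $W$ be the workload. By (1.1), $e^{\gamma W}v_J(\theta)$ is a martingale during the busy period. It defines a finite tilted measure $\mathbf P^\gamma$ of mass $\theta\boldsymbol x(0)D_1\boldsymbol v(\theta)$. Under $\mathbf P^\gamma$ the input is again of MAP/G type, and the workload has drift $f'(\gamma)-1>0$.

The finite busy periods have $\mathbf P^\gamma$-mass $-\boldsymbol x(0)D_0\boldsymbol v(\theta)$. So the infinite ones have mass
$$\boldsymbol x(0)D(\theta)\boldsymbol v(\theta)=\gamma\,\boldsymbol x(0)\boldsymbol v(\theta).$$

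Let $B_n$ be the event that at real time $n^2$ the busy period is still running and $m$ has not reached $n$. Choose $\ell$ so large that, under $\mathbf P^\gamma$, the jobs of size at most $\ell$ alone bring work at a rate above one. On $B_n$, their remaining work at time $n^2$ is at most $Cn$. Chernoff's inequality gives
$$\mathbf P^\gamma(B_n)\le Ce^{-cn^2}.$$
Since $m$ is bounded on each finite busy period, it follows that
$$\mathbf E\big[e^{\gamma W_R}v_{J_R}(\theta);R<\infty\big]=\mathbf P^\gamma(R<\infty)\longrightarrow\gamma\,\boldsymbol x(0)\boldsymbol v(\theta). \tag{3.6}$$

*Step 3: matching the two tilts.* Let $Z$ be the number of residuals in $\omega_R$ that exceed $s_k/2$. For $s\in\mathcal W_k$, Lemma 3.2 gives $I(s,x)\le\gamma x+C$ for all $x$, and
$$|I(s,x)-\gamma x|\le C(x\wedge1)e^{-\nu s_k/3}\qquad(x\le s_k/2).$$
Hence the ratio $G(s,\omega_R)/(e^{\gamma W_R}v_{J_R}(\theta))$ is at most $Ce^{CZ}$. On $\{Z=0\}$ it tends to one uniformly.

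On $B_n$ we use the bound $Z\le Cn$. Off $B_n$, the variable $Z$ is at most the number of jobs larger than $s_k/2$ that arrive by real time $n^2$. Under $\mathbf P^\gamma$, this number is dominated by a Poisson variable with mean $Cn^2e^{-cs_k}\to0$. Thus
$$\mathbf E^\gamma[e^{CZ};Z\ge1,R<\infty]\to0 .$$

Now insert (3.4) into (3.5). Lemma 3.4(a) and (3.6) give the stated limit of $\zeta^k\boldsymbol x(k)$. Summation gives the result for $\overline{\boldsymbol x}(k)$. ∎

### 3.3 Remarks

*The two known cases.* For Poisson arrivals, the substitution $y=e^{-A}$ makes (2.3) linear and leads to $\zeta=1/\rho$. Also $\kappa=\gamma$, so Theorem 3.2 returns $(1-\rho)\rho^k$. Since $\theta$ depends on the whole service law, $\zeta\ne\theta$ in general.

For exponential service, $a\equiv\gamma$ solves (2.3) at $z=\theta$. Definition 2.1 and Lemma 3.1 then give $\zeta=\theta$, and Theorem 3.2 reduces to the dominant-pole formula.

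*Computing $\zeta$.* Suppose that $X$ is of phase type with representation $(\boldsymbol\alpha,S)$. Then $u=\boldsymbol\alpha\boldsymbol z$, where
$$\boldsymbol z'=\Lambda(\boldsymbol\alpha\boldsymbol z)\,\boldsymbol z+S(\boldsymbol z-\boldsymbol e),\qquad\boldsymbol z(0)=z\boldsymbol e .$$
So $\zeta$ is a threshold for a finite system of ordinary differential equations, and it can be located by bisection.

*Scope.* For heavy-tailed service times, or service laws with atoms, we obtain the decay rate but no prefactor. Batch arrivals are not treated.

## Appendix A. Proofs

### A.1 Proof of Lemma 3.1

Suppose that $I_+(s,x_0)$ is bounded for some $z_+>\zeta$. Here the subscripts $\pm$ refer to parameters $z_\pm$. The solution for $z_+$ is then global.

Each interval $[s-x_0,s]\subset[0,\infty)$ contains a point $s'$ with $a_+(s')\le C$. By Proposition 2.1(b),
$$u_+(s)\le e^{A_+(s)-A_+(s')}u_+(s').$$
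Hence $u_+\le C_1$ for some $C_1>1$.

Put $U=F(X)$, where $F(x)=\Pr[X\ge x]$. Since $I_+$ is nondecreasing in $x$, we have $e^{I_+(s,X)}\le C_1/U$. Since $\Pr[U\le t]\le t$, Assumption 1.1(c) and Hölder's inequality show that $\mathrm E[XU^{-\alpha}]\to\mathrm EX$ as $\alpha\downarrow0$.

Fix $\lambda_1\in(\lambda,1/\mathrm EX)$. Choose $\alpha\in(0,1)$ so small that
$$\rho_1:=\lambda_1(eC_1)^\alpha\,\mathrm E[XU^{-\alpha}]<1,\qquad\Lambda(u)\le\lambda_1(u-1)\ \text{ on }[1,C_1^{2\alpha}].$$
Then choose $z_-\in(1,\zeta)$ such that $z=z_-^{1-\alpha}z_+^\alpha>\zeta$.

The function $I_-$ is bounded. Moreover, there is an $s_0$ such that for $s\ge s_0$ we have $u_-(s)\le C_1^\alpha$, and $I_-(s,x)\le\alpha$ whenever $x\le s-s_0$.

By convexity, the solution for $z$ satisfies $I\le I_-+\alpha I_+$ and $u\le u_-u_+^\alpha$. Using $e^I-1\le Ie^I$, we get for $s\ge s_0$
$$a(s)\le\lambda_1(eC_1)^\alpha\,\mathrm E[I(s,X)U^{-\alpha}]+C\,\mathrm E[U^{-\alpha};X>s-s_0].$$
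Integration and Proposition 2.1(b) give $A(S)\le\rho_1A(S)+C$ for all $S$. So $A(\infty)<\infty$, which contradicts $z>\zeta$. ∎

### A.2 Proof of Lemma 3.2

Extend $a$ and $A$ by zero to negative arguments. Since $X$ has a density, $u$ is absolutely continuous, and
$$u'(s)=\mathrm E\big[e^{I(s,X)}(a(s)-a(s-X))\big]-(z-1)e^{A(s)}b(s). \tag{A.1}$$

*Step 1: an a priori bound.* Fix $\gamma_1\in(\gamma,\gamma')$. Since $f(\gamma_1)>\gamma_1$, there is an $\ell$ with
$$\Lambda(\mathrm E[e^{\gamma_1X};X\le\ell])>\gamma_1 .$$
Let $z<\zeta$ and $\Psi(s)=A(s)-\gamma_1s$. If $\Psi(s)=\max_{[s-\ell,s]}\Psi$ for some $s\ge0$, then $a(s)>\gamma_1$. By continuity this situation persists forever, which contradicts $A(\infty)<\infty$.

Now $\Psi$ decreases at rate at most $\gamma_1$. If $\Psi(s_2)>\Psi(s_1)+\gamma_1\ell$ for some $0\le s_1<s_2$, a maximizer of $\Psi$ on $[s_1,s_2]$ would be such a point $s$. Hence
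$$I(s,x)\le\gamma_1x+C \tag{A.2}$$
uniformly in $z<\zeta$. By continuity, (A.2) also holds at $z=\zeta$. That solution is therefore global and bounded, and it is Lipschitz by (A.1).

*Step 2: convergence.* Let $z=\zeta$, and let $y_0$ be either $\limsup a$ or $\liminf a$. Choose $t_n\to\infty$ such that $a(t_n)\to y_0$ and $a(t_n+\cdot)$ converges locally uniformly to a function $\bar a$. By (A.2),
$$\bar a(s)=\Lambda\Big(\mathrm E\exp\int_{s-X}^s\bar a\Big),\qquad s\in\mathbb R .$$

The value $y_0=\bar a(0)$ is a global extremum of $\bar a$. Differentiating at any point $s$ with $\bar a(s)=y_0$ shows that $\bar a(s-x)=y_0$ for all $x$ in the support of $X$. That support has positive Lebesgue measure, so by Steinhaus's theorem its finite sums cover a half-line. Thus $\bar a=y_0$ on a left half-line. It follows that $y_0\le\gamma_1$ and $y_0=f(y_0)$, so $y_0\in\{0,\gamma\}$.

Suppose that $\liminf a=0$. Then $a<\gamma/2$ on some interval $[s_0-\ell',s_0]$, where $\ell'$ is as large as we wish. This inequality also holds for $z$ slightly above $\zeta$, and so does (A.2) at $s=s_0$ with $C+1$ in place of $C$. For such $z$, as long as $a\le\gamma/2$ on $[s_0,s]$,
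$$u(s)\le\mathrm Ee^{\gamma X/2}+C\,\mathrm E[e^{\gamma_1X};X>\ell'].$$
Since $f(\gamma/2)<\gamma/2$, this gives $a(s)<\gamma/2$ when $\ell'$ is large. So $a$ stays bounded, contrary to Lemma 3.1. We conclude that $a(s)\to\gamma$.

*Step 3: the rate.* Put $d=(a-\gamma)1_{[0,\infty)}$ and
$$K(y)=\Lambda'(\theta)\,\mathrm E[e^{\gamma X};X>y]\,1_{\{y\ge0\}} .$$
Taylor's formula, (A.2) and the Cauchy–Schwarz inequality give $d=K*d+\varrho$. Here $\varrho=0$ on $(-\infty,0)$, and for $s\geq0$
$$|\varrho(s)|\le Ce^{-cs}+C\int_0^se^{-cy}d(s-y)^2\,dy .$$

The Laplace transform $\widehat K(p)$ is analytic for $\operatorname{Re}p>-c$ and is $O(1/|p|)$ there. We have $\widehat K(0)=f'(\gamma)>1$. For real $t\ne0$,
$$\operatorname{Im}\widehat K(\iota t)=-\Lambda'(\theta)\,\mathrm E[e^{\gamma X}(1-\cos tX)]/t\ne0 .$$
So $1-\widehat K$ has no zero in a strip around the imaginary axis.

In that strip, $\widehat K/(1-\widehat K)=\widehat K+O(|p|^{-2})$. Shifting the contour shows that this is the transform of a function $g$ with $|g(y)|\le Ce^{-c|y|}$. Since $d$ is bounded, $d=\varrho+g*\varrho$. Therefore
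$$|d(s)|\le Ce^{-cs}+C\int_0^\infty e^{-c|s-y|}d(y)^2\,dy .$$

Multiply by $e^{\nu(s\wedge N)}$ with $\nu<c$ and take the supremum over $s$. Because $d(y)\to0$, the part of the integral with large $y$ can be absorbed into the left-hand side, uniformly in $N$. Hence $|d(s)|\le Ce^{-\nu s}$. The bounds on $u-\theta$ and $u'$ follow from (2.3) and (A.1), after decreasing $\nu$. ∎

### A.3 Proof of Lemma 3.3

Put $K(s,y)=\Lambda'(u(s))\,\mathrm E[e^{I(s,X)};X>y]$. By Lemma 3.2,
$$|K(s,y)-K(y)|\le Ce^{-\nu s-cy}.$$
Differentiating (2.3) with respect to $w$ gives
$$h(s)=\int_0^sK(s,y)h(s-y)\,dy+K(s,s). \tag{A.3}$$

*The first derivative.* By (3.3), $K_\kappa(y)=e^{-\kappa y}K(y)$ is a probability density. Its renewal density is bounded and converges exponentially fast. This follows from the contour shift used above, since the only pole in a half-plane $\operatorname{Re}p>-\nu$ is a simple one at zero.

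The function $\tilde h(s)=e^{-\kappa s}h(s)$ satisfies
$$\tilde h=K_\kappa*\tilde h+\varrho,\qquad|\varrho(s)|\le Ce^{-\nu s}\Big(1+\sup_{[0,s]}\tilde h\Big).$$
We solve this equation with the renewal density and apply Gronwall's inequality. This shows that $\tilde h$ is bounded, and then that $\tilde h(s)=h_\infty+O(e^{-\nu s})$.

By (A.3), $h$ is continuous and positive. For $0<\nu'<\nu$ and all large $s$,
$$\int_0^se^{-\kappa y}K(s,y)\big(1+e^{-\nu'(s-y)}\big)dy>1+e^{-\nu's}.$$
So for small $c$, the function $\tilde h$ has no first contact with $c(1+e^{-\nu's})$. Hence $\inf\tilde h>0$.

*Complex parameters.* Let $C_0=\sup\tilde h$ and $d=a_w-a$. Suppose that $|d(y)|\le2C_0|w|e^{\kappa y}$ on $[0,s]$. Then $|I_w(s,x)-I(s,x)|\le C|w|e^{\kappa s}\le C\delta$ for all $x$, and Taylor's formula gives
$$|d(s)|\le\int_0^sK(s,y)|d(s-y)|\,dy+|w|K(s,s)+C|w|^2e^{2\kappa s}.$$
For large $s$ we have $\int_0^s K(s,y)e^{-2\kappa y}dy\le1-c$. Comparison with (A.3) therefore yields
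$$|d(s)|\le|w|h(s)+C|w|^2e^{2\kappa s}.$$
For small $\delta$ this strictly improves the assumed bound. So the analytic local solution continues as long as $|w|e^{\kappa s}\le\delta$. The other bounds in (a) follow from (2.3) and (A.1).

*The second derivative.* Cauchy's estimate gives the upper bounds on $h_2$ and $h_2'$. For the lower bound, write $a_w=\Lambda(e^{\log u_w})$. The function $\log u_w$ is convex in real $w$, and $\Lambda(e^y)$ has positive first and second derivatives. Hence $h_2\ge ch^2$. ∎

### A.4 Proof of Lemma 3.4

We write $\widetilde P$ for $\widetilde P^s_\omega$, and $\sigma=s-r$ for the remaining virtual time. We may assume that $\nu<\kappa$.

*Step 1: deterministic estimates.* Put
$$\Delta_w=I_w-I,\qquad \eta_2=\partial_w^2I_w|_{w=0},\qquad q(\sigma,x)=\int_{(\sigma-x)^+}^\sigma e^{\kappa y}dy .$$
Lemma 3.3 and Cauchy's estimate give, for $|w|\le\delta e^{-\kappa\sigma}$,
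$$\eta\asymp q+1_{\{x>\sigma\}},\qquad\eta_2\asymp e^{\kappa\sigma}q,\qquad\Delta_w=w\eta+\tfrac12w^2\eta_2+O(|w|^3e^{2\kappa\sigma}q). \tag{A.4}$$
After decreasing $\delta$, we get for real $w$ and $t$ in this range
$$w\eta\le\Delta_w\le w\eta+Cw^2e^{\kappa\sigma}\eta,\qquad\operatorname{Re}\Delta_{\iota t}\le-ct^2(e^{\kappa\sigma}-1)\eta. \tag{A.5}$$
We also have
$$\eta(\sigma,x)\le Ce^{\kappa\sigma}\min\Big\{1,\frac{x\wedge\sigma}{\sigma\wedge1}\Big\}. \tag{A.6}$$

Let $L_r=\sum_i\eta(s-r,x_i(r))$, so that $L_s=Y_s$. Let $V=\sum_i\eta_2(s,x_i)$, evaluated at the initial state. For $s\ge1$,
$$L_0\asymp e^{\kappa s}m,\quad L_0=\frac{h_\infty}{\kappa}e^{\kappa s}m\,(1+O(e^{-\nu s})),\quad V\asymp e^{2\kappa s}m,\quad|\partial_sV|\le CV, \tag{A.7}$$
where $m=m(\omega)$.

*Step 2: concentration.* While $|w|e^{\kappa\sigma}\le\delta$, define
$$N_r(w)=\frac{v_{J_r}(u_w(\sigma))}{v_{J_r}(u(\sigma))}\exp\sum_i\Delta_w(\sigma,x_i(r)).$$
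The computation in Proposition 2.2 is also valid for complex $w$. It shows that $N_r(w)$ becomes a $\widetilde P$-local martingale after multiplication by $e^{\beta_r(w)-\beta_r(0)}$. By (2.4) and Lemma 3.3, the derivative of this exponent is at most $C|w|e^{\kappa\sigma}$ in modulus.

Take $w=\pm ce^{-\kappa s}\min(y/L_0,1)$. The maximal inequality and (A.5) give
$$\widetilde P\Big(\sup_r|L_r-L_0|\ge y\Big)\le C\exp\big(-ce^{-\kappa s}\min(y^2/L_0,\,y)\big). \tag{A.8}$$
In case (b), (A.7) gives $|k-L_0|\ge cn^{-1/3}L_0$. In case (c), $L_0\le Cn$. Both statements therefore follow from (A.8).

From now on, $s\in\mathcal W_k$ and $n\le m\le n+1$. Then $L_0\sim k$ and $e^{\kappa s}\asymp k/n$. By (A.8),
$$\widetilde P\big(\inf_rL_r<k/2\big)\le Ce^{-cn}. \tag{A.9}$$

*Step 3: the final phase and the high frequencies.* Put $T=\log^2k$. Stop when $\sum_i(x_i\wedge\sigma)$ first falls to $T$. This sum starts above $T$, ends at zero and has no downward jumps. Let $\sigma_0$ be the remaining virtual time at the stop.

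Suppose that $L\ge k/2$ at that moment. Then (A.6) gives $k\le Ce^{\kappa\sigma_0}T/(\sigma_0\wedge1)$. Since $e^{\kappa\sigma_0}\le Ck/n$, this forces $\sigma_0\le CT/k$.

The remaining real time is $T$, plus at most $\sigma_0$ for each further arrival. In real time the transition rates are bounded, and they differ by $O(\sigma_0)$ from their values at $u(0)=\zeta$. A new customer leaves before the horizon with probability $O(\sigma_0)$.

We can therefore couple the rest of the process with the MAP tilted by $\zeta$ and run for real time $T$. The coupling fails with probability $O(T\sigma_0)=O(T^2/k)$. When it succeeds, $Y_s$ equals the number of arrivals of this MAP plus a quantity known at the stop.

Let $\Gamma=\operatorname{diag}\boldsymbol v(\zeta)$. The joint transform of the count and the final phase of that MAP is
$$e^{-T\Lambda(\zeta)}\,\Gamma^{-1}e^{TD(\zeta e^{\iota t})}\,\Gamma .$$
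Put $t_0=\delta e^{-\kappa}$, with $\delta$ small. For $t_0\le|t|\le\pi$, Assumption 1.2(b) and Wielandt's theorem show that all eigenvalues of $D(\zeta e^{\iota t})$ have real part below $\Lambda(\zeta)-c$. The matrix above is then $O(e^{-cT})$.

For $|t|\le t_0$, the same bound holds on the column vectors annihilated by $\boldsymbol\mu(\zeta e^{\iota t})\Gamma$. Split the $j$th unit vector into such a vector and a multiple of $\Gamma^{-1}\boldsymbol v(\zeta e^{\iota t})$. Uniformly for $|t|\le\pi$, we obtain
$$\widetilde E[e^{\iota tY_s};J_s=j]=1_{\{|t|\le t_0\}}\,\mu_j(\zeta e^{\iota t})v_j(\zeta)\,\widetilde EN_s(\iota t)+O(T^2/k). \tag{A.10}$$

*Step 4: the low frequencies.* For $0<|t|\le t_0$, put
$$\sigma_t=\min\{s,\ \kappa^{-1}\log(\delta/|t|)\}\ge1 .$$
For $\sigma\le\sigma_t$, the process $N_r(\iota t)$ is bounded. By (A.5) and (A.9),
$$\widetilde E|N_r(\iota t)|\le C\exp\big(-ckt^2(e^{\kappa\sigma}-1)\big)+Ce^{-cn}. \tag{A.11}$$
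Its drift has modulus at most $C|t|e^{\kappa\sigma}|N_r|$. Integrating over $\sigma\in[0,\sigma_t]$ gives
$$\big|\widetilde EN_s(\iota t)-\widetilde EN_{s-\sigma_t}(\iota t)\big|\le C\min\Big\{\frac{k|t|}n,\frac1{k|t|}\Big\}+Ce^{-cn}.$$

If $\sigma_t<s$, then (A.11) and (A.7) show that both $\widetilde EN_{s-\sigma_t}(\iota t)$ and $e^{-t^2V/2}$ are $O(e^{-cn})$. If $\sigma_t=s$, put $\tau=|t|e^{\kappa s}$. Then (A.4) gives
$$\big|N_0(\iota t)-e^{\iota tL_0-t^2V/2}\big|\le C(\tau+n\tau^3)e^{-cn\tau^2}.$$

The integral over $t$ of all these errors is $O(k^{-1}\log k)$. Replacing $\mu_j(\zeta e^{\iota t})$ by $\mu_j(\zeta)$ costs a further $O(1/V)$. Fourier inversion of (A.10) therefore yields
$$\widetilde P(Y_s=k,J_s=j)=\frac{\mu_j(\zeta)v_j(\zeta)}{\sqrt{2\pi V}}\,e^{-(k-L_0)^2/(2V)}+O\Big(\frac{\log^4k}k\Big). \tag{A.12}$$

*Step 5: the factor $e^{-\beta_s}$.* We claim that for each $\varepsilon'>0$,
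$$\widetilde P(|\beta_s|>\varepsilon')\le Ce^{-cn}. \tag{A.13}$$
Put $\varphi(\sigma,j)=(v_j'/v_j)(u(\sigma))$, which is bounded. In (2.4), approximate $u'$ in $L^1(0,\infty)$ by step functions of compact support. It then suffices to prove the same bound for $\int\varphi(\sigma,J_{s-\sigma})\,d\sigma$ over a fixed bounded interval. On that interval we may assume $Y\ge ck$, by (A.6) and (A.9).

In real time, the tilted phase generator at $\sigma$ has stationary law $(\mu_jv_j)(u(\sigma))$. By (2.1), $\varphi(\sigma,\cdot)$ has mean zero under this law. So the Poisson equation for $\varphi(\sigma,\cdot)$ has a bounded solution $g(\sigma,\cdot)$ that is Lipschitz in $\sigma$.

Apply Dynkin's formula to $g(\sigma,J)/Y$. Transitions of the MAP and the passage of time produce the drift $\varphi+O(1/k)$. Departures contribute at most a constant times the total increase of $1/Y$. This increase is at most $O(1/k)$ plus the sum of $Y^{-2}$ over the arrivals, and that sum has compensator $O(1/k)$.

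The integral is thus bounded by $O(1/k)$ plus the moduli of two martingales. Their jumps and predictable variations are $O(1/k)$. A martingale with jumps at most $\alpha_1$ and predictable variation at most $\alpha_2$ exceeds $y$ in modulus with probability at most $2\exp\{-y^2/(2\alpha_2+2\alpha_1y)\}$ [16, Appendix B]. This proves (A.13).

*Step 6: integration over the horizon.* On $\mathcal W_k$, (A.7) gives
$$L_0-k=\kappa k(s-s_k)+O(kn^{-2/3}),\qquad\sqrt V\asymp kn^{-1/2},$$
and $V$ is constant up to a factor $1+o(1)$. Hence
$$k\int_{\mathcal W_k}(2\pi V)^{-1/2}e^{-(k-L_0)^2/(2V)}\,ds\longrightarrow\frac1\kappa .$$
The error in (A.12) contributes $O(n^{-1/3}\log^4k)\to0$. Since $\beta_s$ is bounded, (A.13) allows us to insert the factor $e^{-\beta_s}$. All estimates are uniform in $\omega$, so (a) follows. ∎
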